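\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}

\title{The Grasshopper theorem in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A grasshopper makes $n$ distinct jumps in an order of its choice, and must avoid a prescribed set of $b_j$ points after its $j$-th jump. Feh\'er and Nagy showed that over the integers this is always possible exactly when the $b_j$ satisfy a system of Hall-type inequalities. They, and K\'os before them, left open what happens in characteristic $p$, where the intersection numbers behind their proofs can vanish. We prove that the same inequalities are necessary and sufficient whenever $p>Cn^2$, with $C$ an absolute constant. The order $n^2$ is best possible.
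\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper carries the Grasshopper theorem, a simultaneous form of the Erd\H os--Heilbronn theorem, from the integers to fields of positive characteristic.

\subsection{Known results}
Let $A$ be an $n$-element subset of an abelian group, and let $M_1,\dots,M_{n-1}$ be sets of \emph{forbidden points}. An ordering $a_1,\dots,a_n$ of $A$ is \emph{safe} if
\[a_1+\dots+a_j\notin M_j\qquad\text{at every \emph{time} } j=1,\dots,n-1.\]
A sequence $\mathbf b=(b_1,\dots,b_{n-1})$ of nonnegative integers is \emph{admissible} if a safe ordering exists whenever $|A|=n$ and $|M_j|\le b_j$ for all $j$.

For a set $P$ of times put $b(P)=\sum_{j\in P}b_j$. Let $K_n(P)$ be the number of pairs $1\le u<v\le n$ that are separated by $P$, meaning that $u\le j<v$ for some $j\in P$.

\begin{theorem*}[Feh\'er--Nagy \cite{FN}]
A sequence $\mathbf b$ is admissible in $\Z$ if and only if
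\begin{equation}\label{hall}
b(P)\le K_n(P)\qquad\text{for all }P\subset\{1,\dots,n-1\}.
\end{equation}
\end{theorem*}

This extends K\'os's theorem \cite{Kos} that $\lfloor n/2\rfloor$ points can be avoided at all times. If only $b_k$ is nonzero, it says that the $k$-element subsets of $A$ have more than $k(n-k)$ different sums. For that case the analogue in $\F_p$ is the theorem of Dias da Silva and Hamidoune \cite{DH}, which settled the Erd\H os--Heilbronn conjecture.

The proofs in \cite{FN} and \cite{Kos} rest on the positivity of an intersection number on the flag manifold. They work in characteristic $p$ only if $p$ does not divide it. On a Grassmannian the corresponding number is a quotient of factorials, but on the flag manifold it has large and irregular prime factors. For $n=12$ and $b_j=6$, K\'os found the prime factor $1\,002\,820\,739$. For this reason the problem in characteristic $p$ is left open both in the closing remarks of \cite{Kos} and in \cite[Section 5]{FN}. Rectification, as in \cite{BLR}, settles it for $p>(n+1)^n$. We know of no earlier result that covers all sequences $\mathbf b$ with $p$ polynomial in $n$.

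\subsection{New results}

\begin{theorem*}{\bf\ref{main}}
There is an absolute constant $C$ such that, in every field of characteristic $p>Cn^2$, a sequence $(b_1,\dots,b_{n-1})$ is admissible if and only if it satisfies \eqref{hall}.
\end{theorem*}

No $C<1/4$ works. Indeed, if $n\le p\le\lfloor n^2/4\rfloor$, then \eqref{hall} allows us to forbid all of $\F_p$ at time $\lfloor n/2\rfloor$. As a special case we obtain K\'os's bound $\lfloor n/2\rfloor$ in characteristic $p>Cn^2$ (Corollary \ref{kos}).

The proof never reduces an intersection number modulo $p$. If nearly all of $A$ lies in a short arithmetic progression, we lift the problem to $\Z$. Otherwise we show that the elements outside the progression make the set of reachable positions grow faster than the forbidden sets can cut it down. After all these elements have been used near the two ends of the ordering, the grasshopper still has many possible starting points for the remaining jumps. A localization argument in characteristic $0$ then completes the ordering.

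The first few jumps need separate care. For example, the sequence $b_j=n-j$ can force every jump, whatever $A$ is, so no loss can be afforded there. We handle these jumps by an exact argument in a minimal counterexample.

The main outside tools are Freiman's theorem on small doubling and two theorems of Bollob\'as, Leader and Tiba \cite{BLT}. They are stated in the appendix. Splitting $A$ into a rectifiable part and a part that supplies many sums also appears in work of Bedert and Kravitz \cite{BK} on Graham's rearrangement conjecture, where the partial sums must avoid one another.

\section{Warmup: a movable starting point}

From now on $b_j=|M_j|$. The next lemma is the localization argument of \cite{FN}, with the flag manifold replaced by its product with a projective space.

\begin{lemma}\label{slide}
Let $S\neq\emptyset$ and $B$ be finite sets of integers, with $|B|=m$. Let $M_1,\dots,M_{m-1}\subset\Z$ satisfy $b(P)\le K_m(P)+|S|-1$ for all $P$. Then there are $x\in S$ and an ordering of $B$ such that $x+a_1+\dots+a_j\notin M_j$ for $1\le j<m$.
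\end{lemma}

\begin{proof}
We may assume $m\ge2$. The polynomial
\[Q=(y_1+\dots+y_{m-1})^{|S|-1}\prod_{1\le u<v\le m}(y_u+\dots+y_{v-1})\]
is a product of $d=|S|-1+\binom m2$ linear factors. By Hall's marriage theorem we can assign distinct factors to the forbidden points so that each point of $M_j$ receives a factor containing $y_j$. After enlarging the $M_j$, we may therefore assume that $\sum b_j=d$ and that $\prod y_j^{b_j}$ has positive coefficient in $Q$.

For a polynomial $f$ define
\[\int f=\sum_{x\in S}\ \sum_{(a_1,\dots,a_m)}\frac{f(x,a_1,\dots,a_m)}{\prod_{x'\in S\setminus\{x\}}(x-x')\prod_{u<v}(a_u-a_v)},\]
where the inner sum is over the orderings of $B$. By Lagrange interpolation and the Vandermonde determinant, $\int f=0$ if $\deg f<d$, and
\[\int\Big(\lambda_0x+\sum_u\lambda_ua_u\Big)^d=\frac{d!}{(|S|-1)!\prod_{i<m}i!}\,\lambda_0^{|S|-1}\prod_{1\le u<v\le m}(\lambda_u-\lambda_v).\]
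Substitute $\lambda_0=\sum_jy_j$ and $\lambda_u=\sum_{j\ge u}y_j$, and compare the coefficients of $\prod y_j^{b_j}$. We get
\[\int\prod_j\prod_{w\in M_j}(x+a_1+\dots+a_j-w)=\int\prod_j(x+a_1+\dots+a_j)^{b_j}>0.\]
Hence some term of the sum on the left is nonzero.
\end{proof}

For $x\in\F_p$ let $\|x\|$ be the least absolute value of an integer representing $x$. The \emph{distance} between $x$ and $y$ is $\|x-y\|$.

\begin{corollary}\label{rect}
Let $A\subset\F_p$ and suppose that \eqref{hall} holds. If $\sum_{a\in A}\|qa\|<p$ for some $q\in\F_p\setminus\{0\}$, then there is a safe ordering.
\end{corollary}

\begin{proof}
Multiply by $q$ and lift $A$ to representatives of least absolute value. All subset sums lie in an interval of length less than $p$. Each forbidden residue has at most one lift in this interval, so Lemma \ref{slide} applies with $S=\{0\}$.
\end{proof}

\section{Growth of sumsets}

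For $S\subset\F_p$ put $\delta_S(x)=|(S+x)\setminus S|$. This function, used by Erd\H os and Heilbronn \cite{EH} and by Olson \cite{Ol}, is even and subadditive, and
\[|S+\{a,a'\}|=|S|+\delta_S(a-a').\]
We write $hD$ for the $h$-fold sumset of $D$. The use of Freiman's theorem on an iterated sumset in the next proof is standard; compare \cite{Sch}.

\begin{lemma}\label{periods}
There is an integer-valued function $F$ on the positive integers, with $F(\kappa)/\kappa\ge100$ nondecreasing, for which the following holds. Let $0<|S|\le p/100$, let $0\in D\subset\F_p$ with $|D|\ge2$, and suppose that $\delta_S\le u$ on $D$, where $u$ is a positive integer.
\begin{itemize}
\item[(a)] If $u\le|S|/2$, then $|D|\le8u$.
\item[(b)] If $u\le\kappa|D|$ and $F(\kappa)|D|\le|S|$, then $D$ lies in an arithmetic progression with at most $F(\kappa)|D|$ terms.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Put $h=\lfloor|S|/2u\rfloor\ge|S|/4u$. Every $x\in hD$ satisfies $|S\cap(S+x)|\ge|S|/2$. Since $\sum_x|S\cap(S+x)|=|S|^2$, we have $|hD|\le2|S|$. The Cauchy--Davenport theorem gives $h(|D|-1)<2|S|$, so $|D|\le8u$.

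(b) Take the least $k\ge6$ with $2.3^{k-5}>8\kappa2^k$, and put $F(\kappa)=8\kappa2^k$. Applying (a) to $2^kD$ gives $|2^kD|\le F(\kappa)|D|$. Hence $|2^{i+1}D|\le2.3|2^iD|$ for some $5\le i<k$. As $|2^iD|\ge33$, Theorem \ref{freiman} applies to the set $2^iD$, which contains $D$.
\end{proof}

With $\alpha_0$ from Theorem \ref{three}, fix
\[\eta=\min\{\alpha_0/4,\ 1/(8F(3))\}.\]

\begin{lemma}\label{sums}
Let $\kappa\ge6$ and $L=F(2\kappa)$. Let $n$ be sufficiently large and $p>n^2$. Suppose that $A'\subset\F_p$ has $n/2\le|A'|\le n$ and lies in no progression with $Ln$ terms. Let $V\subset\F_p$ with $0<|V|\le p/100$.
\begin{itemize}
\item[(a)] If $|V|\ge Ln$, then $|V+\{a,a'\}|\ge|V|+\kappa n$ for some $a,a'\in A'$.
\item[(b)] For each fixed $\alpha>0$ there are $\varepsilon(\alpha)>0$ and $c(\alpha)$, independent of $\kappa$, with the following property. If $|V|\ge\alpha n$, then some $A''\subset A'$ with $|A''|\le c(\alpha)$ satisfies $|V+A''|\ge|V|+|A'|+\varepsilon(\alpha)n$.
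\item[(c)] If $|V|\le4\eta n$ and $w:V\to\F_p$ takes each value at most three times, then
\[|\{v+a:v\in V,\ a\in A',\ a\ne w(v)\}|\ge|A'|+2|V|-10.\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) Otherwise Lemma \ref{periods}(b), with $S=V$ and $D$ a translate of $A'$, puts $A'$ in a progression with $Ln$ terms.

(b) If $|V|\ge F(4)n$, use the argument of (a) with $2$ in place of $\kappa$. Otherwise use Theorem \ref{stable}.

(c) The restriction removes at most $|V|$ sums. So we may assume that $|V|\ge2$ and $|V+A'|<|A'|+3|V|<2n$. Then $\delta_{A'}\le3|V|$ on $V-V$. By Lemma \ref{periods}(b), after a dilation $V$ lies in an interval of $\ell=F(3)|V|\le n/2$ residues.

Consider the gaps between cyclically consecutive elements of $A'$. At least one gap is $\ge\ell$. If only one is, then $A'$ spans an interval of length at least $Ln$, and contains at least $Ln/2\ell$ elements at mutual distance at least $\ell$. This gives $|V+A'|\ge Ln/(2F(3))\ge2n$, a contradiction.

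Thus two gaps of length at least $\ell$ split $A'$ into parts $A_1,A_2$. The sets $V+A_1$ and $V+A_2$ are disjoint, and each can be computed in the integers. The set $(\min V+A_i)\cup(V+\max A_i)$ has $|A_i|+|V|-1$ elements, and the restriction removes at most four of them. Adding over $i$ proves (c).
\end{proof}

\section{Sets close to a progression}

We now fix the constants. Put $\varepsilon_1=\varepsilon(\eta/2)$ and $\varepsilon_2=\varepsilon(\varepsilon_1/2)$, and let $c\ge2$ bound the two corresponding values of $c(\alpha)$. Put
\[\theta=\min(\eta,\varepsilon_1,\varepsilon_2)/100,\qquad\kappa=\lceil2400/\theta\rceil,\qquad L=F(2\kappa).\]
Then choose integers $\Lambda,J,t_0,C$ in this order, each sufficiently large in terms of all earlier constants. Implied constants do not depend on $t_0$ or $C$.

Let $p>Cn^2$ and $A\subset\F_p$ with $|A|=n$, and suppose that \eqref{hall} holds. Call a set \emph{wide} if it lies in no progression with $Ln$ terms. Let $B$ be a largest subset of $A$ that is not wide. The elements of $T=A\setminus B$ are the \emph{outliers}, and we put $t=|T|$. Thus $A$ stays wide after the deletion of fewer than $t$ elements.

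The problem is invariant under dilation, and under replacing $A$ and $M_j$ by $A+x$ and $M_j+jx$. We may therefore assume that
\[B\subset\{0,1,\dots,Ln-1\}.\]
An outlier $z$ is \emph{remote} if $\|iz\|>n^{1.7}$ for all $1\le i\le4L$. We call $A$ \emph{scattered} if $t\ge t_0$ and one of the following holds:
\begin{itemize}
\item \emph{many outliers}: $t>n^{0.1}$;
\item \emph{few outliers}: $t\le n^{0.1}$, and at least $t_0$ outliers are remote.
\end{itemize}
In particular, if $A$ is scattered then $n\ge t_0$ is large.

\begin{lemma}\label{close}
If $A$ is not scattered, then there is a safe ordering.
\end{lemma}

\begin{proof}
If $t<t_0$, put $Z=T$. Otherwise $t\le n^{0.1}$, and we let $Z$ be the set of remote outliers. In both cases $|Z|<t_0$. Dirichlet's theorem gives $q=(4L)!\,q'$ with $1\le q'\le(2t_0)^{t_0}$ such that $\|qz\|\le p/(2t_0)$ for all $z\in Z$. Every element $a$ of $T\setminus Z$ has $\|qa\|\le qn^{1.7}$. Hence
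\[\sum_{a\in A}\|qa\|\le qLn^2+p/2+qn^{1.8}<p.\]
Since $q<p$, Corollary \ref{rect} applies.
\end{proof}

A \emph{ladder} is a sequence of distinct outliers $z_1,\dots,z_{1000}$ such that $\|z_h+\dots+z_i\|>n^{1.5}$ for all $h\le i$.

\begin{lemma}\label{remote}
Suppose that $A$ is scattered.
\begin{itemize}
\item[(a)] A set containing a remote outlier and at least $n/2$ elements of $B$ is wide.
\item[(b)] Any $10^7$ remote outliers include a ladder.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Suppose that $B'\cup\{z\}$ lies in a progression with difference $d$ and $Ln$ terms, where $B'\subset B$ and $|B'|\ge n/2$. Fix $a_0\in B'$. For $a\in B'$ let $x_a$ be the integer $a-a_0$, and write $x_a\equiv i_ad$ with $|i_a|<Ln$.

The integers $i_ax_{a'}-i_{a'}x_a$ are divisible by $p$ and less than $2L^2n^2$ in absolute value, so they vanish. The vectors $(i_a,x_a)$ are therefore distinct integer multiples of one vector $(i,x)\in\Z^2$ with $i\ge1$ and $id\equiv x$. There are at least $n/2$ of them, so $i,|x|\le4L$. Writing $z=a_0+jd$ with $|j|<Ln$, we get $\|iz\|\le8L^2n$. Hence $z$ is not remote.

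(b) Take a maximal subset whose elements have mutual distances greater than $n^{1.6}$. If it has at least $2000$ elements, choose the ladder from it greedily. When $z_i$ is chosen, $i-1$ elements have been used, and each of the $i$ new conditions excludes at most one element.

Otherwise $1000$ of the given outliers lie within distance $n^{1.6}$ of a single remote outlier $z$. A sum of $i$ of them lies within $1000n^{1.6}$ of $iz$, so they form a ladder.
\end{proof}

\section{The Grasshopper with room at both ends}

Throughout this section $A$ is scattered and \eqref{hall} holds.

A \emph{prefix} is a sequence $I$ of distinct elements of $A$. Its sum is denoted by $\sigma(I)$. A prefix of length $j$ is \emph{safe} if its partial sums avoid $M_1,\dots,M_j$, respectively. For a safe prefix $I$, let $\rho(I)$ be the number of its safe extensions by one element.

Reading orderings backwards replaces $M_j$ by $\sigma(A)-M_{n-j}$ and preserves \eqref{hall}. Prefixes of this reversed problem are called \emph{suffixes}. All definitions and lemmas for prefixes apply to them as well.

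Put $e_j=jn-(b_1+\dots+b_j)$. By \eqref{hall} we have $e_j\ge\binom{j+1}2\ge0$. Also,
\begin{equation}\label{budget}
b_{j+1}=n+e_j-e_{j+1},\qquad b_{j+1}+\dots+b_{j+h}\le e_j+hn.
\end{equation}
A safe prefix $I$ is \emph{roomy} if it has length $l\le2$ and $\rho(I)\ge\Lambda(e_l+1)$.

\begin{proposition}\label{room}
If a roomy prefix and a roomy suffix have no common entry, then there is a safe ordering that begins with this prefix.
\end{proposition}

A \emph{family} at time $j$ is a set $V$ of safe prefixes of length $j$ with distinct sums. Its \emph{surplus} is $|V|-e_j$, which is at most its size. When applying sumset estimates we identify $V$ with its set of sums. Equation \eqref{budget} gives the following rule.

\medskip
\noindent $(*)$\quad If the one-step extensions of the members of $V$ have at least $N$ different sums, then the safe ones include a family whose surplus is at least that of $V$ plus $N-|V|-n$.
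\medskip

\subsection{Reaching linearly many positions}
A \emph{stem} at time $j$ is a set $X$ of at most three safe prefixes of length $j$. Write $\sigma(X)$ for the set of their sums, and put
\[f(X)=|(\sigma(X)+A)\setminus M_{j+1}|,\qquad g(X)=f(X)-e_{j+1}.\]
By \eqref{budget}, $g(X)\ge|\sigma(X)+A|-n-e_j$. The stem is \emph{launched} if $f(X)\ge\eta n$ and $g(X)\ge-\theta n$. We use two operations.

\emph{Taking a fan.} Let $A'\subset A$ contain no entry of $X$, and put $x=|A\setminus A'|$. Choose one extension for each point of $(\sigma(X)+A')\setminus M_{j+1}$. This gives a family of size between $f(X)-3x$ and $f(X)$, with surplus at least $g(X)-3x$. Each element of $A'$ is the last entry of at most three members.

\emph{Pruning.} By Theorem \ref{three}, a nonempty family of size at most $4\eta n$ contains a stem $X$ for which $g(X)$ is at least the surplus of the family minus one.

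\begin{lemma}\label{launch}
Under the hypothesis of Proposition \ref{room}, there are two launched stems with no common entry, consisting of extensions of the given prefix and suffix, respectively. Their lengths are $O(\log n)$. In the case of few outliers, at least $t_0/2$ remote outliers occur in neither stem.
\end{lemma}

\begin{proof}
Start with the two one-element stems. Each has $f\ge\Lambda$ and $g\ge-f/\Lambda\ge-\theta n/2$. We proceed in rounds $i=0,1,\dots$. In each round we treat the two stems in turn. A stem that is not launched is replaced by one at most two steps longer.

Put $g_i=\Lambda(3/2)^i/6$. We show that a stem which is not launched at the start of round $i\ge1$ has $g\ge g_i$. In every round, therefore, a stem that is not launched has $g_i\le f<\eta n$. So there are $O(\log n)$ rounds.

Consider such a stem, at time $j$, in round $i$. Let $U$ be the set of entries of the two current stems, so that $|U|\le12(i+2)$. In the case of few outliers fix, once and for all, a set $Z$ of $t_0$ remote outliers. Let $i_1=O(\log t_0)$ be the least positive integer with $g_{i_1}\ge100t_0$. Choose $A'$ as follows.
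\begin{enumerate}
\item If there are many outliers, or if $i\le i_1$, put $A'=A\setminus U$.
\item Otherwise, if $|U|+t_0<t$, put $A'=A\setminus(U\cup Z)$.
\item In the remaining case put $A'=B\setminus U$.
\end{enumerate}
In the first two cases fewer than $t$ elements are deleted, so $A'$ is wide. The number $x=|A\setminus A'|$ equals $|U|$ in the first case and is at most $2|U|+t_0$ in the others. Hence $x\le g_i/20$ and $x\le\theta n/10$. Let $V$ be a fan of the stem in $A'$.

If $e_{j+2}\ge2\eta n$, prune $V$. The new stem has $g'\ge g-3x-1\ge-\theta n$ and $f'=g'+e_{j+2}\ge\eta n$, so it is launched.

Assume now that $e_{j+2}<2\eta n$. We claim that either we find a launched stem directly, or the safe extensions of $V$ by elements of $A'$ have at least
\begin{equation}\label{gain}
|A'|+2|V|-10-b_{j+2}
\end{equation}
different sums. In cases (1) and (2) this follows from Lemma \ref{sums}(c), with $w$ the last entry.

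In case (3) we have $e_{j+1}=f-g<\eta n$. Two safe prefixes of length $j+1$, or two of length $j+2$, whose sums have distance at least $Ln$ form a launched stem, because for them
\[g'\ge2|B|-n-2\eta n\ge n/2.\]
We may thus assume that the sums of $V$ lie in an interval of length $Ln$. Counting in the integers as in Lemma \ref{sums}(c), the extensions by $A'$ have at least $|A'|+|V|-5$ different sums. By $(*)$, at least $g-4x-5>0$ of these sums are not forbidden.

Take $z\in Z\setminus U$. Appending $z$ to the members of $V$ gives $|V|$ further sums, at distance at least $Ln$ from all the previous ones. If one of them is not forbidden, we have a launched stem. Otherwise they use up $|V|$ points of $M_{j+2}$, and \eqref{gain} follows.

Given \eqref{gain}, we obtain a family at time $j+2$ with surplus at least $g+f-7x-10\ge g+f/2+2$. Discard members until the surplus is $g+\lceil f/2\rceil+1$. The size is then at most $4\eta n$. Pruning gives a stem with $g'\ge g+f/2\ge g_{i+1}$, as required.

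New entries always lie outside $U$, so the two stems never share an entry. Elements of $Z$ enter only in rounds $i\le i_1$, or at a launch in case (3). At most $12(i_1+2)+2\le t_0/2$ of them are used, which also shows that $z$ exists.
\end{proof}

\subsection{Large families}

\begin{lemma}\label{grow}
Let $X$ be a launched stem at time $j=O(\log n)$, and let $J\le k\le\theta n$. Suppose that $A_0\subset A$ has at least $(1-\theta)n$ elements, contains no entry of $X$, and stays wide after the deletion of any $2k$ elements.

Then there is a family of size at least $\kappa kn/10$, obtained by extending members of $X$ by at most $k$ elements of $A_0$. All entries after position $j+1$ come from one set of at most $k$ elements.
\end{lemma}

\begin{proof}
Start with a fan $V$ in $A_0$. It has size at least $\eta n/2$ and surplus at least $-4\theta n$. Call the entry in position $j+1$ the \emph{free} entry. At each step we choose a few elements of $A_0$ not chosen before, and append each of them to every member that does not have it as its free entry. We then pass to a new family by $(*)$.

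For the first $J_0=\lceil L/\theta\rceil+1$ steps, choose the elements by Lemma \ref{sums}(b). During these steps each element is the free entry of at most $3c^{J_0}$ members, so only $O(1)$ extensions are lost. After the first step the surplus is at least $\varepsilon_1n-6\theta n\ge\varepsilon_1n/2$. Each later step increases it by at least $\varepsilon_2n-2\theta n\ge\theta n$. After $J_0$ steps it is at least $Ln$.

Continue as long as $|V|<\kappa kn/10$, in the following way. Delete from $A_0$ the elements already chosen and the $k$ most frequent free entries. Choose two elements of the remaining set by Lemma \ref{sums}(a). At most $2|V|/k\le\kappa n/5$ extensions are lost, so the surplus increases by at least $4\kappa n/5-n\ge\kappa n/2$. At most $k/5+1$ such steps occur. Since $k\ge J$, both the number of new entries and the total number of chosen elements are at most $k$.
\end{proof}

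Define $m$ and $s$ by
\[(m,s)=\begin{cases}(\lfloor\theta t/10\rfloor,\ 2t)&\text{if there are many outliers,}\\(\lceil n^{0.1}\rceil,\ 10\lceil n^{0.1}\rceil)&\text{if there are few outliers.}\end{cases}\]
We need families of size $6sn$. With many outliers, Lemma \ref{grow} supplies them on taking $k=m$, since $\kappa m/10\ge12t$. With few outliers we use a ladder to produce many separate families.

\begin{lemma}\label{few}
Suppose that there are few outliers. Let $X$ be a launched stem at time $j=O(\log n)$. Suppose that $A_0\subset A$ omits at most $6m$ elements, contains no entry of $X$, and contains at least $t_0/4$ remote outliers.

Then there is a family of size at least $6sn=60mn$, obtained by extending members of $X$ by at most $2m$ elements of $A_0$. At most $2J$ of the new entries of each member are outliers.
\end{lemma}

\begin{proof}
Set aside a ladder $z_1,\dots,z_{1000}$ in $A_0$. By Lemma \ref{remote}(a), we can apply Lemma \ref{grow} with $k=J$ to the rest of $A_0$. We obtain a family $V$ at some time $j'$, with $|V|\ge\kappa Jn/10$. As $e_{j+1}=f(X)-g(X)\le4n$, we have $e_{j'}\le(J+3)n$. Hence $e_{j'+J}\le3Jn$, and there are at most $3Jn$ forbidden points at the times $j'+1,\dots,j'+J$.

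Choose $B_1\subset A_0\cap B$ of size $\lceil n/10\rceil$ that is disjoint from at least half of the members of $V$. For this it suffices to avoid the fixed set of Lemma \ref{grow} and to take the least frequent free entries.

For $0\le i<1000$, consider the sequences consisting of $z_1,\dots,z_i$ followed by $J-i$ distinct elements of $B_1$. Counting in the integers, they have at least $(J-i)(|B_1|-J)\ge Jn/30$ different sums. Select $\lceil Jn/30\rceil$ of them with distinct sums, and call these the \emph{tails of type $i$}.

When a fixed tail is appended to the members of $V$, each forbidden point rules out at most one member. Since $3Jn\le|V|/8$, some member $I$ disjoint from $B_1$ can be safely followed by at least three quarters of all tails. For at least $500$ types $i$ we thus obtain a family $V_i$ of at least $Jn/60$ extensions of $I$.

We extend each $V_i$ separately by $m$ further elements of $A_0\cap B$. The sums of $V_i$ stay within $L(J+m)n$ of $\sigma(I)+z_1+\dots+z_i$. So different families never have a common sum, and a forbidden point affects at most one of them. We stop if the total size reaches $60mn$. We abandon a family if its size falls below $Jn/120$.

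To make a step with $V_i$, delete from $A_0\cap B$ the entries of $I$, the elements chosen for $V_i$ at earlier steps, and the $\lceil\sqrt n\,\rceil$ most frequent tail entries. Each remaining element occurs in at most $J|V_i|/\sqrt n=O(n^{0.6})$ members. Append three of these elements, chosen by Theorem \ref{three}. The extensions have at least $|V_i|+n-n^{0.7}$ different sums. After $h\le m$ steps we therefore have
\[|V_i|\ge Jn/60+(h-1)n-y_i,\]
where $y_i$ counts the forbidden points that $V_i$ has met. By \eqref{budget}, $\sum y_i\le3Jn+hn$.

Suppose that $r$ families are abandoned, the last of them at step $h$. Each has $y_i>Jn/120$, and the last has $y_i>Jn/120+(h-1)n$. Thus $rJ/120<3J+1$, so $r\le360$. At least $140$ families survive. After $m$ steps their total size is at least $140(m-1)n-3Jn-mn\ge60mn$.
\end{proof}

\subsection{Joining the two ends}
Fix the two stems of Lemma \ref{launch}, and let $U$ be the set of their entries. Then $|U|\le m$.

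\begin{lemma}\label{switch}
There are a set $W\subset A\setminus U$ and a collection $\mathcal Y$ of $6sn$ sequences of distinct elements of $W$, all of the same length and with distinct sums. With many outliers, $|W|\le2m$. With few outliers, $|W|\le3m$ and $W$ contains only $1000$ outliers.
\end{lemma}

\begin{proof}
Choose $m$ disjoint pairs greedily, taking them from $A\setminus U$ if there are many outliers and from $B\setminus U$ if there are few. Let $S$ be the set of sums with one term from each pair chosen so far; initially $S=\{0\}$. At least $0.9n$ elements are always available. So, while $|S|\le p/100$, Lemma \ref{periods}(a) gives a pair that increases $|S|$ by at least $\min(|S|/2,n/10)$.

With many outliers, $|S|$ reaches $Ln$ within $O(\log n)\le m/3$ steps. Lemma \ref{sums}(a) then increases it by $\kappa n$ at each step, unless it already exceeds $p/100$. Finally $|S|\ge\kappa mn/2\ge6sn$.

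With few outliers, we end with $|S|\ge mn/11$. Add to the pairs a ladder outside $U$ and unused elements $a_1,\dots,a_{1000}$ of $B\setminus U$. Precede each choice from the pairs by $(z_1,\dots,z_i,a_{i+1},\dots,a_{1000})$, where $0\le i<1000$. Different values of $i$ give disjoint sets of sums. This yields at least $1000mn/11\ge6sn$ sums.
\end{proof}

\begin{proof}[Proof of Proposition \ref{room}]
There are at most $sn$ forbidden points at times $\le s$, and at most $sn$ at times $\ge n-s$.

By Lemma \ref{grow} or \ref{few}, the stem of prefixes extends to a family of size at least $6sn$ whose new entries avoid $U\cup W$. For a fixed $Y\in\mathcal Y$, each forbidden point rules out at most one member $I$ of this family as the beginning of a safe prefix $IY$. By averaging, we can fix $I$ so that $IY$ is safe for all but at most $sn$ of the $Y$.

By the same lemmas, the stem of suffixes extends to a family $\mathcal R$ of size at least $6sn$ whose members avoid $I$ and $W$. The hypotheses of the lemmas hold in both applications. With many outliers, at most $4m$ elements are excluded, and $6m<t$. With few outliers, at most $6m$ elements are excluded, and at least $t_0/2-1000-2J\ge t_0/4$ remote outliers remain.

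For $I'\in\mathcal R$, let $T^*$ and $B^*$ be the parts of $T$ and $B$ outside $I\cup W\cup I'$. The length bounds give $n-|B^*|\le s$. Consider orderings of the form
\[I,\quad Y,\quad T^*,\quad B^*,\quad W\setminus Y,\quad I'\text{ reversed}.\]
Here $T^*$ is given an order depending only on $I'$, and $W\setminus Y$ an order depending only on $Y$. Let the block $B^*$ occupy positions $j_1+1,\dots,j_2$.

For fixed $I'$, each position reached during $T^*$ is $\sigma(Y)$ plus a constant. So at most $sn$ of the $Y$ fail there. For fixed $Y$, each position from time $j_2$ to the end of $W\setminus Y$ is a constant minus $\sigma(I')$. So at most $sn$ of the $I'$ fail there. By averaging, we can fix $I'$ so that at least $3sn$ of the $Y$ are safe at all times $j\le j_1$ and $j\ge j_2$.

These $Y$ give distinct positions at time $j_1$. More than $sn$ of the positions lie in an interval of length at most $p/2$. Lift them to a set $S$ in an integer interval of that length, and lift $B^*$ into $[0,Ln)$. All positions obtainable from $S$ by using elements of $B^*$ lie in an interval of length $p/2+Ln^2<p$. Each forbidden residue has at most one lift in it.

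At most $sn$ pairs of indices are not contained in the block $B^*$. Hence every set $P$ of times strictly between $j_1$ and $j_2$ satisfies
\[b(P)\le K_n(P)\le K_{|B^*|}(P-j_1)+|S|-1.\]
Lemma \ref{slide} now chooses a starting position, hence a sequence $Y$, and an order of $B^*$ that is safe at the remaining times.
\end{proof}

\section{The Grasshopper in characteristic $p$}

\begin{theorem}\label{main}
There is an absolute constant $C$ such that, in every field of characteristic $p>Cn^2$, a sequence $(b_1,\dots,b_{n-1})$ is admissible if and only if it satisfies \eqref{hall}.
\end{theorem}

If \eqref{hall} fails, the counterexample given in \cite[Section 5]{FN} has $A=\{1,\dots,n\}$. It remains a counterexample after reduction modulo $p$. This proves necessity.

For sufficiency it is enough to treat $\F_p$. Indeed, $A$ and the $M_j$ lie in a finite-dimensional vector space over $\F_p$. Since $p>\binom n2$, some linear functional on this space is injective on $A$, and we may apply it to $A$ and the $M_j$.

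Fix $p$, and take a counterexample with $n$ minimal subject to $p>Cn^2$. By Lemma \ref{close}, $A$ is scattered. Let $R=A\setminus M_1$ be the set of safe first jumps, so that $|R|\ge e_1\ge1$.

Fixing a first jump $z\in R$ leaves a problem for $A\setminus\{z\}$, with times $2,\dots,n-1$. In this problem the right side of \eqref{hall} is
\begin{equation}\label{star}
K^*(P)=K_n(P\cup\{1\})-(n-1).
\end{equation}
If $b_1=n-1$, the smaller problem satisfies its inequalities, contrary to minimality. Hence $e_1\ge2$. The same holds for the reversed problem.

Call the left end \emph{flexible} if its roomy prefixes include one of the following:
\begin{itemize}
\item the empty prefix;
\item two prefixes of length one;
\item three prefixes of length two that together contain five elements, and two of which are disjoint.
\end{itemize}
Define flexibility of the right end in the same way, using suffixes.

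\begin{lemma}\label{flex}
If the left end is not flexible, then $e_1<\Lambda$ and $e_2\le2\Lambda^2$. Moreover, for some $z\in R$, at least $e_1-1$ points of $M_2$ lie outside $z+(A\setminus\{z\})$.
\end{lemma}

\begin{proof}
The empty prefix is not roomy, so $e_1\le|R|<\Lambda$. Since $|R|\ge2$, some $z\in R$ is not roomy. Then
\[e_2-e_1-1=n-1-b_2\le\rho(z)<\Lambda(e_1+1)\le\Lambda^2,\]
which bounds $e_2$.

Suppose that the last assertion fails. Then for every $z\in R$,
\begin{equation}\label{outside}
\big|M_2\setminus\big(z+(A\setminus\{z\})\big)\big|\le e_1-2\le|R|-2.
\end{equation}
In particular $\rho(z)\le n-1-(b_2-e_1+2)<e_2$.

For safe prefixes $I_1,I_2$ of the same length $l$, counting the points of $(\sigma(I_1)+A)\cup(\sigma(I_2)+A)$ and using \eqref{budget} gives
\[\delta_A(\sigma(I_1)-\sigma(I_2))\le e_l+\rho(I_1)+\rho(I_2)+2l.\]
Put $D=\{x:\delta_A(x)\le5\Lambda^3\}$. It follows that $D$ contains $R-R$. It also contains the difference of the sums of any two safe prefixes of length two that are not roomy.

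By Lemma \ref{periods}, $D$ has bounded size and lies in a progression of bounded length, with bounds depending only on $\Lambda$. For the rest of this proof, dilate so that $D$ consists of integers of absolute value at most $D_1$ with greatest common divisor $1$. Subadditivity then gives $\delta_A(1)\le D_2$. Here $D_1$ and $D_2$ depend only on $\Lambda$. Thus $A$ is a union of at most $D_2$ intervals.

Let $z$ and $z'=z+d$ be the extreme elements of $R$, so that $|R|-1\le d\le D_1$. The set $A^\circ=A\setminus\{z,z'\}$ is a union of at most $D_2+2$ intervals. Cut it into blocks at all gaps longer than $3D_1$. Each block lies in an interval of length $2n$, so it is not wide. Hence at least $t_0-2$ elements of $A^\circ$ lie outside any given block. Since $t_0$ is large, there are two blocks that each contain $6D_1$ consecutive residues.

View each of these two blocks as a set of integers. Call the largest element of each class modulo $d$ a \emph{top}, and the smallest a \emph{bottom}. Each block has $d$ tops and $d$ bottoms.

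If $a$ is a top, then $a+d\notin A\setminus\{z\}$, so $z'+a\notin z+(A\setminus\{z\})$. By \eqref{outside}, at most $d-1$ of these sums are forbidden. Each of the two blocks therefore has a top $a$ for which $(z',a)$ is safe. In the same way, each has a bottom $a$ for which $(z,a)$ is safe.

The second entries of these four prefixes have mutual distances greater than $3D_1$. Their sums therefore have mutual distances greater than $D_1$, so at most one of the four is not roomy. The other three show that the left end is flexible, a contradiction.
\end{proof}

\begin{lemma}\label{other}
Suppose that the left end is not flexible.
\begin{itemize}
\item[(a)] There is a set $P$ of times with $\min P=n-r$, where $r\le2\Lambda^2$, such that $b(P)>K_n(P)-r$.
\item[(b)] The right end is not flexible.
\end{itemize}
\end{lemma}

\begin{proof}
Fix the first jump $z$ given by Lemma \ref{flex}, and delete the points of $M_2$ that cannot be reached from $z$. Let $b_j^*$ be the resulting sizes. Then $b_2^*\le b_1+b_2-(n-1)$. By \eqref{hall} and \eqref{star}, $b^*(P)\le K^*(P)$ whenever $2\in P\subset\{2,\dots,n-1\}$.

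If $\min P=n-r>2$, then
\[K^*(P)=K_n(P)-r,\qquad K_n(P\cup\{1,2\})=K^*(P)+2n-3-r.\]
Since $b_1+b_2=2n-e_2$, inequality \eqref{hall} gives $b^*(P)\le K^*(P)+e_2-3-r$.

Choose $P\subset\{2,\dots,n-1\}$ to maximize $b^*(P)-K^*(P)$. The maximum is positive, by the minimality of $n$. Hence $\min P=n-r$ with $r<e_2$, and (a) follows.

For (b), suppose that the right end is flexible. Then it has a roomy suffix avoiding $z$. Temporarily replace $M_2,\dots,M_{\lfloor n/2\rfloor}$ by empty sets. This makes the prefix $(z)$ roomy and leaves the suffix roomy. Proposition \ref{room} gives an ordering that begins with $z$ and is safe at all times in $P$.

We finish as in the usual inductive proof of Hall's theorem. The times in $P$ cut the last $n-1$ jumps of this ordering into blocks. If $Q$ is a set of times interior to one block, the choice of $P$ gives
\[b^*(Q)\le K^*(P\cup Q)-K^*(P).\]
The right side counts the pairs in that block separated by $Q$. So each block satisfies its own inequalities \eqref{hall}, with respect to the restored forbidden sets. By the minimality of $n$, each block can be reordered safely. This does not change the positions at the times in $P$. We obtain a safe ordering of $A$, a contradiction.
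\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
By Lemma \ref{other}(b) and its mirror image, either both ends are flexible or neither is.

Suppose that neither is. Lemma \ref{other}(a) and its mirror image give sets $P,P'$ with $\min P=n-r$ and $\max P'=l<n-r$, such that
\[b(P)\ge K_n(P)-r+1,\qquad b(P')\ge K_n(P')-l+1.\]
Exactly $lr$ pairs are separated by both $P$ and $P'$. Hence
\[b(P\cup P')-K_n(P\cup P')\ge lr-l-r+2=(l-1)(r-1)+1>0,\]
contrary to \eqref{hall}.

So both ends are flexible. We claim that some roomy prefix is disjoint from some roomy suffix. This is clear if the empty prefix or the empty suffix is roomy. Otherwise take two disjoint roomy prefixes. A roomy suffix meeting both has length two and lies in their union, which has at most four elements. As the right end is flexible, not all roomy suffixes are of this kind. This proves the claim.

Proposition \ref{room} now gives a safe ordering, which is the final contradiction.
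\end{proof}

\begin{corollary}\label{kos}
Let $A$ be an $n$-element subset of a field of characteristic $p>Cn^2$. If $|M_j|\le\lfloor n/2\rfloor$ for all $j$, then $A$ has a safe ordering.
\end{corollary}

\begin{proof}
The number of separated pairs is smallest when all blocks cut out by $P$, except one, are single elements. Thus $K_n(P)\ge\sum_{i=1}^{|P|}(n-i)\ge|P|n/2$.
\end{proof}

\section{Concluding Remarks}

The constant $C$ is very large, partly because Theorem \ref{stable} rests on the arithmetic removal lemma. We conjecture that the conclusion of Theorem \ref{main} holds for all $p\ge n$ with $p>\lfloor n^2/4\rfloor$. Our proof does not reach the range $n^2/4<p\le Cn^2$, where the partial sums of a set lying in a fairly short progression can already wrap around $\F_p$.

For smaller primes the answer must involve further inequalities. Besides $b_j\le p-1$, admissibility in $\F_p$ requires $b_j+b_{j+1}\le p+n-2$. To see this, take $A=\{1,\dots,n\}$ and let the allowed positions at times $j$ and $j+1$ be intervals whose difference set misses $A$. Finding the full system of inequalities in this range remains open.

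\appendix
\section{Three theorems on sumsets}

In all three statements $X$ and $Y$ are nonempty subsets of $\F_p$.

\begin{theorem}[Freiman; see {\cite[Chapter 2]{Na}}]\label{freiman}
If $|X|<p/35$ and $|X+X|\le2.4|X|-3$, then $X$ lies in an arithmetic progression with at most $|X+X|-|X|+1$ terms.
\end{theorem}

The next two statements are Theorems 5 and 7 of \cite{BLT}, with the parameter $\beta$ there equal to $1/2$. The second is written in contrapositive form.

\begin{theorem}[Bollob\'as--Leader--Tiba]\label{three}
There is an absolute constant $\alpha_0>0$ such that, if $|Y|\le\alpha_0|X|$ and $|X|+|Y|\le p/2$, then some $y_1,y_2,y_3\in Y$ satisfy
\[|X+\{y_1,y_2,y_3\}|\ge|X|+|Y|-1.\]
\end{theorem}

\begin{theorem}[Bollob\'as--Leader--Tiba]\label{stable}
For every $\alpha>0$ there are $c$ and $\varepsilon>0$ with the following property. Suppose that $|X|,|Y|\ge2$, that $\alpha|Y|\le|X|\le|Y|/\alpha$, and that $|X|+|Y|\le p/2$. If $Y$ lies in no arithmetic progression with $2|Y|$ terms, then some $Y'\subset Y$ with $|Y'|\le c$ satisfies
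\[|X+Y'|\ge|X|+(1+\varepsilon)|Y|-1.\]
\end{theorem}

\end{document}
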